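# A one-page proof of the Erdős–Ko–Rado theorem for matchings in the complete graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kamat and Misra proved that, for $r<n$, the largest intersecting families of $r$-edge matchings in $K_{2n}$ are exactly the stars. We give a short self-contained proof. The characterization of equality, which takes up most of the original proof, is obtained from just two cyclic orders of the edges, the second chosen greedily. The argument has no case distinctions.

## 1. Introduction

An *$r$-matching* is a set of $r$ pairwise vertex-disjoint edges. A family of matchings is *intersecting* if any two of its members share an edge. The *star* at an edge $e$ is the family of all $r$-matchings containing $e$. In $K_{2n}$ every star has size
$$\phi(n,r)=\frac1{(r-1)!}\prod_{i=1}^{r-1}\binom{2n-2i}{2}.$$

**Theorem** (Kamat and Misra [4]). *Let $1\le r<n$, and let $\mathcal A$ be an intersecting family of $r$-matchings in $K_{2n}$. Then $|\mathcal A|\le\phi(n,r)$, with equality if and only if $\mathcal A$ is a star.*

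### Previous work

Kamat and Misra obtain the bound by Katona's cycle method [5]. They use a cyclic order of the edges in which any $n-1$ consecutive edges form a matching. Such an order was also given by Brualdi, Kiernan, Meyer and Schroeder [2].

Equality is the longer part of their proof. An extremal family determines a "centre" in each of the $(2n)!$ relabelled orders, and they show that all these centres coincide. They first move a centre to a standard position, treating $r\le n-2$ and $r=n-1$ separately [4, Lemma 3.3]. They then follow it through two kinds of transposition, with several cases depending on the positions transposed [4, Lemmas 3.4–3.5, Claims 3.6–3.7].

Borg and Meagher [1] placed the cycle method in a general framework of transitive group actions and also treated complete graphs of odd order. (We follow the account of their work in [3].) Ebrahimi and Taherkhani [3] derive the bound for $r$-matchings in $K_m$, for all $m\ge2r$, from a composition lemma and Talbot's theorem on separated sets [7]. That derivation does not give the equality case. The case $r=n$, which is not part of the theorem, is due to Meagher and Moura [6].

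### What is new

The contribution is the proof of the equality case, Step 3 below. One cyclic order supplies a candidate edge $e$. Given any member $B$ of the family, we construct one more order which shows that $e\in B$. The construction rests on a simple fact: a matching joins a given vertex to at most one end of a given edge, so we can always choose the other end. This replaces the whole normalization and transposition analysis of [4], and it treats all $r<n$ alike.

Steps 1 and 2 are the known proof of the bound [1, 2, 4, 5]. We include short verifications, so no outside result is used. In Step 3 we also use the standard observation, present in [4], that two neighbouring arcs, one in the family and one not, locate the centre.

## 2. Proof of the theorem

Let $\mathcal M$ be the set of all $r$-matchings in $K_{2n}$, and let $N=n(2n-1)$ be the number of edges. Since $n\ge2$, we have $N\ge 3n>3r$. Each $r$-matching lies in $r$ of the $N$ stars, so $\phi(n,r)=r|\mathcal M|/N$.

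### Step 1. The cyclic order

A *labelling* is a bijection from the vertices to $\mathbb Z_{2n-1}\cup\{\infty\}$. Given a labelling, define *row $i$*, for $i\in\mathbb Z_{2n-1}$, to be the ordered perfect matching
$$\{i,\infty\},\ \{i-1,i+1\},\ \{i-2,i+2\},\ \dots,\ \{i-(n-1),\,i+(n-1)\}.$$
Every edge lies in exactly one row: $\{x,\infty\}$ in row $x$, and $\{x,y\}$ in row $(x+y)/2$. Write rows $0,1,\dots,2n-2$ one after another around a circle. An *arc* is a set of $r$ consecutive edges on this circle.

Number the places in each row from $0$ to $n-1$. In row $i$, the vertex $\infty$ is in place $0$, and the place of any other vertex is its cyclic distance from $i$. So from one row to the next, the place of a vertex changes by at most one. Successive appearances of a vertex on the circle are therefore at least $n-1\ge r$ steps apart. Hence **every arc is an $r$-matching**.

### Step 2. The bound

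Fix a labelling, and suppose some arc belongs to $\mathcal A$. All arcs in $\mathcal A$ meet this one, so they lie in a stretch of $3r-2<N$ consecutive edges. They are thus pairwise intersecting intervals on a line, and so they have a common edge, namely the rightmost of their left ends. Each edge lies in exactly $r$ arcs. So at most $r$ arcs belong to $\mathcal A$, and if exactly $r$ do, they are all the arcs through one edge.

Now choose the labelling uniformly at random. By symmetry, each of the $N$ arcs is a uniformly random element of $\mathcal M$. The expected number of arcs in $\mathcal A$ is therefore $N|\mathcal A|/|\mathcal M|$. This is at most $r$, which gives $|\mathcal A|\le\phi(n,r)$.

### Step 3. Equality

Stars attain the bound. Conversely, suppose that $|\mathcal A|=\phi(n,r)$. Then every labelling has exactly $r$ arcs in $\mathcal A$, and so:

> Every labelling has a *centre*, an edge such that an arc belongs to $\mathcal A$ if and only if it contains that edge.

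Take any labelling, and let $e$ be its centre. The arc $A$ ending at $e$ and the arc $C$ starting at $e$ satisfy
$$A,C\in\mathcal A,\qquad A\cap C=\{e\}.$$
Let $B\in\mathcal A$ be arbitrary. We show that $e\in B$.

**Extend $A\setminus\{e\}$ to a perfect matching $M$ with $M\cap C=\varnothing$.** Start with any extension. It has $n-r+1\ge2$ added edges. If an added edge $xy$ lies in $C$, take another added edge $uv$ and replace the two by $xu$ and $yv$. Neither new edge lies in $C$, since $C$ is a matching. Repeat until no edge of $C$ remains.

**Relabel so that $M$ is row $0$.** Since $e\notin M$, the ends of $e$ lie in two distinct edges $a_0,a_1$ of $M$, neither of which is in $A$. List $M$ as $a_0,a_1,\dots,a_{n-1}$, with the edges of $A\setminus\{e\}$ last. Label the ends of $a_0$ and $a_1$ so that
$$a_0=\{0,\infty\},\qquad a_1=\{-1,1\},\qquad e=\{1,\infty\}.$$
For $j=2,\dots,n-1$ in turn, label the ends of $a_j$ with $j$ and $-j$ so that
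$$\{2-j,\ j\}\notin B. \tag{$*$}$$
This is possible because the vertex $2-j$ is already labelled, and the matching $B$ joins it to at most one end of $a_j$.

**Read off the conclusion.** The new cyclic order begins
$$\underbrace{a_0,\ a_1,\ \dots,\ a_{n-1}}_{\text{row }0\ =\ M},\quad e,\quad \underbrace{\{0,2\},\ \{-1,3\},\ \dots,\ \{3-n,\,n-1\}}_{n-2\text{ edges, none in }B}.$$
The arc ending at $e$ is $A$, which belongs to $\mathcal A$. The arc one step earlier lies in $M$, so it is disjoint from $C$ and does not belong to $\mathcal A$. The centre lies in the first of these arcs but not in the second, so it is again $e$.

Consequently the arc starting at $e$ belongs to $\mathcal A$, and so it shares an edge with $B$. By $(*)$, none of its $r-1\le n-2$ edges after $e$ lies in $B$. Hence $e\in B$.

Thus $\mathcal A$ is contained in the star at $e$. The two families have the same size, so they are equal. $\blacksquare$

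## 3. Odd order

The same argument covers the odd-order range considered in [1].

**Proposition.** *For $1\le r\le n-2$, the largest intersecting families of $r$-matchings in $K_{2n-1}$ are exactly the stars.*

*Proof.* Label the vertices with $\mathbb Z_{2n-1}$ and delete the first edge of each row. The rows now have length $n-1$, so successive appearances of a vertex are at least $n-2\ge r$ steps apart. The number of edges is $N=(n-1)(2n-1)>3r$. Step 2 therefore applies unchanged.

For an extremal family, choose $e,A,C,B$ as in Step 3. The matching $A$ misses at least three vertices, so two of them span an edge $f\notin C$. Extend $A\cup\{f\}$ to a matching $a_1,\dots,a_{n-1}$, listed so that it ends with $f$, then the edges of $A\setminus\{e\}$, then $e$. Label the uncovered vertex $0$ and the ends of $a_1$ with $\pm1$. Label the remaining vertices according to $(*)$.

The arc ending at $e$ is $A$. The preceding arc is $(A\setminus\{e\})\cup\{f\}$, which is disjoint from $C$. So the centre is $e$, and the arc starting at $e$ meets $B$. Its other edges are $\{2-j,j\}$ for $2\le j\le r$, and none of these lies in $B$. Hence $e\in B$, and the family is the star at $e$. $\blacksquare$

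## References

1. P. Borg and K. Meagher, The Katona cycle proof of the Erdős–Ko–Rado theorem and its possibilities, *J. Algebraic Combin.* 43 (2016), 915–939.
2. R. A. Brualdi, K. P. Kiernan, S. A. Meyer and M. W. Schroeder, Cyclic matching sequencibility of graphs, *Australas. J. Combin.* 53 (2012), 245–256; arXiv:1109.6521.
3. J. B. Ebrahimi and A. Taherkhani, A composition-based approach to EKR problems, arXiv:2509.06207 (2025).
4. V. Kamat and N. Misra, An Erdős–Ko–Rado theorem for matchings in the complete graph, arXiv:1303.4061 (2013).
5. G. O. H. Katona, A simple proof of the Erdős–Chao Ko–Rado theorem, *J. Combin. Theory Ser. B* 13 (1972), 183–184.
6. K. Meagher and L. Moura, Erdős–Ko–Rado theorems for uniform set-partition systems, *Electron. J. Combin.* 12 (2005), #R40.
7. J. Talbot, Intersecting families of separated sets, *J. London Math. Soc.* (2) 68 (2003), 37–51.
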